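\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}_m}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}{\perp\!\!\!\perp}

\title{Doubly Robust Estimation in Network-Based Observational Studies: The Optimal Variance and an Estimator That Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When study subjects are linked in a network, treatments spill over onto neighbours and outcomes within a component are dependent. McNealis, Moodie and Dean proposed a doubly robust estimator for this setting, proved its asymptotic normality, and left open whether it is semiparametric efficient. We show that its variance can exceed the optimum by a factor exponential in the degree. We determine the optimal variance for arbitrary graphs and arbitrary dependence within components, and construct a doubly robust estimator that is asymptotically never less precise than theirs. It attains the optimal variance whenever the treatment model is correct, even if the outcome model is wrong, and with no smoothness condition on the true outcome distribution. If only the outcome model is correct, it attains the bound for that model. Assuming that a subject's outcomes depend on their own covariates alone can lower the classical efficiency bound further. We prove that, with a continuous covariate, this gain cannot be realized in general: the local minimax variance is unchanged.
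\end{abstract}

\section{Introduction}

In a population embedded in a social network, the treatment of one subject may change the outcomes of others. Inverse probability weights then involve the joint probability of all treatments in a neighbourhood, and they tend to be highly variable. The number of independent network components is also often modest. It is therefore important to know how precisely direct and spillover effects can be estimated.

Much of the theory concerns \emph{partial interference}, where interference is unrestricted within independent clusters \citep{hudgens2008,tchetgen2012}. \citet{liu2019} proposed doubly robust (DR) estimators for that setting, and \citet{park2022} derived the efficiency bound and showed that one of these estimators is locally efficient. \citet{mcnealis2024}, henceforth MMD, considered networks with many independent components in which an outcome depends on a subject's own treatment and number of treated neighbours. Their Proposition~1 states that the regression estimator with residual bias correction (DR-BC) is consistent and asymptotically normal if either the treatment model or the outcome model is correct. They close by leaving its efficiency open. The partial interference bound does not settle this, because restricting interference to neighbours constrains the distribution of the observed data.

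Several related results are available. \citet{qu2021} obtain efficiency results for clusters divided into exchangeable subgroups, using estimators that weight each subject by the inverse probability of their own exposure. \citet{sengupta2025} use low-rank structure in the outcome regression to improve on inverse probability weights. For clustered data without interference, \citet{park2021} gain precision by using the residuals of other cluster members; they point to the unknown within-cluster dependence as an obstacle to deriving an efficient influence function. In the design-based setting, \citet{zhao2026} optimizes control variates and \citet{karwa2026} study minimax risk. A separate literature treats a single large network \citep{ogburn2024,emmenegger2025}. To our knowledge, none of these works identifies and attains the optimal variance for general graphs with unrestricted dependence among outcomes.

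This paper answers the question of MMD and strengthens their Proposition~1. We characterize the optimal variance $V^*$ and give it in closed form for Gaussian or independent errors (Proposition~\ref{prop:lin}). Our main result is a DR estimator whose asymptotic variance never exceeds that of DR-BC. That variance equals $V^*$ whenever the treatment model is correct, and equals the bound for the regression model when only the outcome model is correct (Proposition~\ref{prop:main}). We prove matching lower bounds (Proposition~\ref{prop:lower}). MMD also let the outcome of a subject depend on that subject's covariates only, so one might hope to attain the smaller classical bound of this restricted model. We show that no estimator does so at all laws, and that $V^*$ remains the correct constant (Propositions~\ref{prop:lower} and~\ref{prop:own}).

We borrow several ideas. Obtaining efficient influence functions by projection is due to \citet{robins1994}. The closed-form bounds are of the kind found by \citet{chamberlain1987,chamberlain1992}. The estimator uses a growing set of moment conditions \citep{donald2003} and a test to select them \citep{andrews1999}. The lower bound uses the fact that consistent marginals have a signed joint extension \citep[see, e.g.,][]{abramsky2011}, and it hides structure at fine scales of a covariate, as do \citet{ritov1990} and \citet{robins1997}. In their examples the rate of convergence fails. Here the rate is unaffected and the constant changes.

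Section~\ref{sec:context} describes the information that DR-BC leaves unused, and Section~\ref{sec:notation} sets out the framework. Section~\ref{sec:inference} presents the estimator and its optimality. Section~\ref{sec:compare} quantifies the gain, and Section~\ref{sec:discussion} discusses limitations. All proofs are in the Appendix.

\section{Motivating Context: Information Shared within a School}
\label{sec:context}

MMD study the effect of maternal education on grades in the Add Health friendship network. Their analytic sample has 48 components and an average degree of about seven. The DR-BC intervals for the direct and indirect effects are several times wider than those from outcome regression, and they include zero.

Two features of DR-BC suggest that some of this width is avoidable. First, it weights a student by the probability of the exact set of treated friends, although only their number affects the outcome. Second, it weights each student separately. Consider two assignments of treatment to a school that give certain students the same exposures. The outcomes of those students have the same joint distribution under both assignments. Any function of these outcomes thus yields a statistic with mean zero, which may be correlated with the estimation error. We shall see that such statistics account for all the precision that can be gained.

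\section{Notation, Assumptions and Causal Estimands}
\label{sec:notation}

We observe $m$ independent copies of $O=(W,Z,Y)$, one per component, and write $\Pm$ for the sample mean. The baseline information $W=(G,X)$ consists of a graph $G$ on nodes $1,\dots,n$ and covariate vectors $X_1,\dots,X_n$. The size $n$ is random and need not be bounded. The treatments are $Z\in\{0,1\}^n$ and the outcomes are $Y\in\mathbb{R}^n$. Node $i$ has neighbourhood $\mathcal N_i$ and degree $d_i$. Under assignment $z$, its exposure is
\[
T_i(z)=(z_i,s_i(z)),\qquad s_i(z)=\sum_{j\in\mathcal N_i}z_j ,
\]
and we put $T_i=T_i(Z)$.

Let $I$ be the set of pairs $(i,e)$ with $e\in\{0,1\}\times\{0,\dots,d_i\}$, and collect the potential outcomes in $L=(y_i(e))_{(i,e)\in I}$. Assignment $z$ reveals the coordinates in $I_z=\{(i,T_i(z)):i\le n\}$, and every coordinate is revealed by some $z$. Let $D_z$ be the matrix that selects these coordinates, and let $D=D_Z$.

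\begin{assumption}[Consistency and stratified interference]\label{as:1}
$Y=DL$.
\end{assumption}

\begin{assumption}[Conditional exchangeability and positivity]\label{as:2}
$Z\ind L\mid W$, and $p_z=P(Z=z\mid W)>0$ for all $z$.
\end{assumption}

Assumption~\ref{as:2} concerns the whole component, whereas MMD state exchangeability and positivity node by node and condition on $X_i$ alone. The component-level form holds in their simulation designs. We need it for optimality but not for the validity of our estimator. The restriction that only $X_i$ matters is treated in Section~\ref{sec:optimal}. Write
\[
g=\E[L\mid W],\qquad \varepsilon=Y-Dg,\qquad \Omega_z=\Var(Y\mid W,Z=z),\qquad \Omega=\Omega_Z .
\]

The estimand is $\mu=\E[c^\top L]$ for a known vector $c=c(G)$. The average potential outcome $\mu_{a,\alpha}$ under own treatment $a$ and Bernoulli allocation $\alpha$ corresponds to
\[
c_{i,(a',s)}=\frac1n\,\one(a'=a)\binom{d_i}{s}\alpha^s(1-\alpha)^{d_i-s}.
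\]
The marginal mean and the direct, indirect, total and overall effects are linear combinations of these. For example, $DE(\alpha)=\mu_{1,\alpha}-\mu_{0,\alpha}$. All are covered below.

\section{Inferential Procedures}
\label{sec:inference}

\subsection{Balanced Weights}

For a function $h(W)\in\mathbb{R}^I$ and weights $\omega=\omega_Z(W)\in\mathbb{R}^n$, let
\[
\varphi(h,\omega)=c^\top h+\omega^\top(Y-Dh).
\]
We call $\omega$, and also $\varphi(h,\omega)$, \emph{balanced} for $p$ if
\begin{equation}\label{eq:balance}
\sum_z p_zD_z^\top\omega_z=c .
\end{equation}
Balance gives $\E[\varphi(h,\omega)\mid W,L]=c^\top L$ for every $h$. On the other hand, $\E[\varphi(g,\omega)\mid W,Z]=c^\top g$ for every $\omega$. These two identities are the source of double robustness.

Let $g_\beta$ and $p_\gamma$ be parametric working models, such as the linear and mixed effects logistic models of MMD. Let $\theta$ collect $\beta$, $\gamma$ and any outcome variance parameters. The DR-BC estimator is $\Pm f_0(\hat\theta)$, where
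\[
f_0(\theta)=\varphi(g_\beta,\omega^{\BC}),\qquad
\omega_i^{\BC}=\frac{c_{i,T_i}}{\binom{d_i}{s_i(Z)}\,p_\gamma(Z_i,Z_{\mathcal N_i}\mid W)} ,
\]
and the denominator uses the marginal of $p_\gamma$ on $i$ and its neighbours. These weights are balanced for $p_\gamma$, since $\binom{d_i}{s}$ neighbourhood assignments have $s$ treated nodes.

\subsection{The Optimal Influence Function}
\label{sec:eif}

Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, that $\E[|L|^2\mid W]<\infty$, and that some balanced $\varphi_0=\varphi(h,\omega)$ is square integrable.

Choose a graph $G_0$, two assignments $z\ne z'$, and a bounded box $R$ with rational corners. Put $A=\{i:T_i(z)=T_i(z')\}$, which may be empty. The corresponding \emph{design variate} is
\begin{equation}\label{eq:design}
\one\{G=G_0,\ (X,Y_A)\in R\}\,\bigl\{\one(Z=z)\,p_{z'}-\one(Z=z')\,p_z\bigr\}.
\end{equation}
It has mean zero given $(W,L)$, because $Y_A=L_{I_z\cap I_{z'}}$ under both assignments. There are countably many design variates. Let $\Lambda$ be their closed linear span in $L^2(P)$. For a function $r(O)$, write $r_z=r(W,z,D_zL)$.

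\begin{lemma}\label{lem:span}
(i) A function $r\in L^2(P)$ is orthogonal to $\Lambda$ if and only if
\begin{equation}\label{eq:consistent}
\E[r_z-r_{z'}\mid W,L_{I_z\cap I_{z'}}]=0\quad\text{for all }z,z'.
\end{equation}
(ii) If $u=a_Z(W)+b_Z(W)^\top Y\in L^2(P)$, with $\sum_zp_za_z=0$ and $\sum_zp_zD_z^\top b_z=0$, then $u\in\Lambda$.
\end{lemma}

With $\Pi$ denoting orthogonal projection, define
\[
\varphi^*=\varphi_0-\Pi(\varphi_0\mid\Lambda),\qquad V^*=\Var(\varphi^*).
\]
By Lemma~\ref{lem:span}(ii), this does not depend on the choice of $\varphi_0$. By part~(i), $\varphi^*$ is the unique member of $\varphi_0+\Lambda$ that satisfies~\eqref{eq:consistent}. It often has a closed form.

\begin{proposition}\label{prop:lin}
Suppose that every $\Omega_z$ is nonsingular. Put
\[
J=\sum_zp_zD_z^\top\Omega_z^{-1}D_z,\qquad
\omega^{\lin}_z=\Omega_z^{-1}D_zJ^{-1}c,\qquad
V_{\lin}=\Var(c^\top g)+\E[c^\top J^{-1}c].
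\]
Then $\omega^{\lin}$ is balanced, and every square integrable balanced $\varphi(h,\omega)$ has variance
\begin{equation}\label{eq:excess}
V_{\lin}+\E\bigl[(\omega-\omega^{\lin})^\top\Omega(\omega-\omega^{\lin})\bigr]
+\E\bigl[\{(D^\top\omega-c)^\top(g-h)\}^2\bigr].
\end{equation}
Moreover, $V^*\le V_{\lin}$. If $\E[\varepsilon\mid W,Z,\varepsilon_A]$ is linear in $\varepsilon_A$ for every set $A$ of nodes, then $\varphi^*=\varphi(g,\omega^{\lin})$ and $V^*=V_{\lin}$.
\end{proposition}

The last condition covers conditionally Gaussian and conditionally independent errors. In these cases, with both working models correct, DR-BC attains $V^*$ exactly when $\omega^{\BC}=\omega^{\lin}$.

The weights $\omega^{\lin}$ remain balanced if any positive definite working covariance replaces $\Omega_z$. They therefore give a closed-form DR estimating function. If the covariance does not depend on $z$, the entries of $J$ are $(\Omega^{-1})_{ij}P(T_i=e,T_j=e'\mid W)$, so only pairwise exposure probabilities are needed.

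\subsection{Residual Bias Correction with Control Variates}

We now construct an estimator that attains $V^*$ without a correct model for $g$, $\Omega$ or the error distribution. As in MMD, $\hat\theta$ solves $\Pm\psi(\theta)=0$. The $\gamma$-block of $\psi$ is the score $\partial_\gamma\log p_\gamma(Z\mid W)$. The $\beta$-block has the form $H(W,Z;\theta)^\top(Y-Dg_\beta)$ with $H$ differentiable in $\theta$, which includes ordinary and generalized least squares. MMD leave their regularity conditions implicit; we use the following.

\begin{assumption}[Regularity]\label{as:3}
The estimator $\hat\theta$ converges in probability to an interior point $\theta^*$ of a compact set $\Theta$, with $\E\psi(\theta^*)=0$ and $\Psi=\E\,\partial_\theta\psi(\theta^*)$ nonsingular. The functions $\psi$, $f_0$, $p_\gamma$ and $g_\beta$ are twice continuously differentiable in $\theta$. Near $\theta^*$, the functions $\psi$, $f_0$ and their first two derivatives are bounded by some $F(O)\ge1+n^{-1}\sum_i|Y_i|$ with $\E F^{2+\kappa}<\infty$, where $\kappa\in(0,2]$. For each graph, $p_\gamma$, $g_\beta$ and their first two derivatives are bounded for $\theta\in\Theta$ and $X$ in any bounded set.
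\end{assumption}

The treatment model is \emph{correct} if $p=p_{\gamma^*}$, and the outcome model is correct if $g=g_{\beta^*}$.

Fix two lists of functions of $(O,\theta)$. The first enumerates the design variates~\eqref{eq:design}, with $p_\gamma$ in place of $p$. The second enumerates the \emph{regression variates}
\[
\one\{G=G_0,\ X\in R,\ Z=z\}\,(Y-Dg_\beta)_i .
\]
Rescale each variate by a known constant so that it and its first two derivatives are bounded by $1+n^{-1}\sum_i|Y_i|$. With $k=\lceil\log m\rceil$, proceed as follows.
\begin{enumerate}
\item A list \emph{passes} if $|\Pm f(\hat\theta)|\le m^{-1/4}$ for each of its first $k$ members $f$. Use the first list if it passes, and otherwise the second if it passes. Call the chosen members $f_1,\dots,f_k$. If neither list passes, take these to be zero.
\item For $j=0,\dots,k$, with all functions evaluated at $\hat\theta$, compute
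\[
\hat\xi_j=f_j-\Pm f_j-(\Pm\partial_\theta f_j)(\Pm\partial_\theta\psi)^{-1}\psi .
\]
\item Let $\hat\lambda\in\mathbb{R}^k$ minimize $\Pm(\hat\xi_0+\sum_{j\ge1}\lambda_j\hat\xi_j)^2+|\lambda|^2/k$, and set
\[
\hat\mu=\Pm f_0(\hat\theta)+\sum_{j=1}^k\hat\lambda_j\Pm f_j(\hat\theta),\qquad
\hat V=\Pm\Bigl(\hat\xi_0+\sum_{j=1}^k\hat\lambda_j\hat\xi_j\Bigr)^2 .
\]
\end{enumerate}

Write $V_{\BC}$ for the asymptotic variance of DR-BC, and put
\[
\dot g=\partial_\beta g_{\beta}\big|_{\beta^*},\qquad
\cI=\E[\dot g^\top D^\top\Omega^{-1}D\dot g],\qquad
v=\E[\dot g^\top c],\qquad
V_{\reg}=\Var(c^\top g)+v^\top\cI^{-1}v .
\]

\begin{proposition}\label{prop:main}
Let Assumption~\ref{as:3} hold.
\begin{enumerate}
\item[(a)] If $\E f_0(\theta^*)=\mu$, then $\sqrt m(\hat\mu-\mu)\xrightarrow{d}N(0,V)$ and $\hat V\xrightarrow{p}V$ for some $V\le V_{\BC}$.
\item[(b)] If Assumptions~\ref{as:1} and~\ref{as:2} hold and the treatment model is correct, then, whether or not the outcome model is correct,
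\[
\hat\mu=\Pm\varphi^*+o_p(m^{-1/2})\quad\text{and}\quad V=V^* .
\]
\item[(c)] If Assumptions~\ref{as:1} and~\ref{as:2} hold, only the outcome model is correct, $\Omega$ is nonsingular and $\cI$ is finite, then $V=V_{\reg}$.
\end{enumerate}
\end{proposition}

The hypothesis of (a) is exactly what makes DR-BC consistent. Thus $\hat\mu$ is valid wherever Proposition~1 of MMD applies, subject to Assumption~\ref{as:3}. Nothing is assumed about the graphs, the dependence among outcomes, or the smoothness of the true law of $L$ given $W$. When $V>0$, the Wald interval based on $\hat V/m$ has asymptotically nominal coverage.

\subsection{Optimality}
\label{sec:optimal}

To state minimax results we need a setting in which risk can be controlled uniformly. In the \emph{bounded setting} there are finitely many possible graphs, covariates lie in a unit cube, and potential outcomes lie in $[0,1]$. Given the graph, $(X,L)$ has a density with respect to $\rho=\eta_X^{\otimes n}\otimes\eta_Y^{\otimes I}$. Here $\eta_Y$ is any fixed probability measure and $\eta_X$ is a fixed atomless one. Thus outcomes may be discrete or continuous, and one continuous covariate suffices.

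Fix a treatment law $p$ that is bounded away from zero. We consider three classes of laws in the bounded setting, all satisfying Assumptions~\ref{as:1} and~\ref{as:2}.
\begin{itemize}
\item $\cP$ contains all laws with treatment law $p$.
\item $\cP_{\own}\subset\cP$ contains those for which the law of $(y_i(e))_e$ given $W$ is a function of $(d_i,X_i)$, the same for all nodes. These laws satisfy the node-level exchangeability assumption of MMD.
\item $\cP_{\reg}$ contains all laws with $g=g_\beta$ for some $\beta$, and with any positive treatment law. Here $g_\beta$ is smooth as in Assumption~\ref{as:3}.
\end{itemize}
Let $\ell$ be a bounded, continuous, even loss function that is nondecreasing on $[0,\infty)$, and put $\bar\ell(V)=\E\,\ell(N(0,V))$. With $\|\cdot\|$ the total variation distance, the local minimax risk of a class $\mathcal C$ at $P$ is
\[
\mathcal R(\mathcal C,P)=\inf_{\delta>0}\ \liminf_{m\to\infty}\ \inf_{\tilde\mu}\ \sup_{P'\in\mathcal C:\ \|P'-P\|\le\delta}
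\E_{P'}\,\ell\bigl(\sqrt m\{\tilde\mu-\mu(P')\}\bigr).
\]
The inner infimum is over all estimators, which may use knowledge of $p$ and $P$.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(a)] Assume only the conditions of Section~\ref{sec:eif}. For each $\delta\in(0,1)$ there is a one-parameter family of laws $P_t\ge(1-\delta)P$, with the same treatment law as $P$ and bounded score, whose Cram\'er--Rao bound for $\mu$ at $t=0$ is at least $(1-\delta)^2V^*$. Suppose further that $Y$ is nonsingular Gaussian given $(W,Z)$, or that $L$ has full support on $\mathcal Y^I$ given $W$ for a finite set $\mathcal Y$. Then $V^*$ is approached by the Cram\'er--Rao bounds of submodels through $P$ itself.
\item[(b)] $\mathcal R(\cP,P)=\bar\ell(V^*)$ for every $P\in\cP$, and $\mathcal R(\cP_{\own},P)=\bar\ell(V^*)$ for every $P\in\cP_{\own}$.
\item[(c)] If $P\in\cP_{\reg}$ has $g=g_{\beta^*}$ with $\beta^*$ interior, $\cI$ nonsingular, and the eigenvalues of $\Var(L\mid W)$ bounded away from zero, then $\mathcal R(\cP_{\reg},P)\ge\bar\ell(V_{\reg})$.
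\end{enumerate}
\end{proposition}

In the two special cases of (a), $V^*$ is the classical semiparametric bound. Parts (b) and (c) match the two variances of Proposition~\ref{prop:main}. In particular, knowing the treatment law exactly would not allow an improvement on $V^*$.

The result for $\cP_{\own}$ is less expected, because the classical bound in that class can be strictly smaller than $V^*$. The discrepancy persists if one asks only for pointwise convergence.

\begin{proposition}\label{prop:own}
The class $\cP_{\own}$ is a complete metric space under total variation. For any sequence of estimators $\tilde\mu$, the laws $P\in\cP_{\own}$ at which $\sqrt m\{\tilde\mu-\mu(P)\}\xrightarrow{d}N(0,V)$ with $V<V^*(P)$ form a meagre set, that is, a countable union of nowhere dense sets.

Already for components of size two, with binary outcomes and a logistic treatment law, the classical efficiency bound of $\cP_{\own}$ is smaller than $V^*$ on a nonempty open set. Hence no estimator attains that bound at every law.
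\end{proposition}

\section{Efficiency Comparisons}
\label{sec:compare}

In the following examples $W$ is fixed and both working models are correct, so that $V_{\BC}=\Var\,\varphi(g,\omega^{\BC})$.

\begin{proposition}\label{prop:gap}
\begin{enumerate}
\item[(a)] Let $G$ be the complete bipartite graph $K_{d,d}$ with $d$ even. Let treatments be independent, with probability $1/3$ for half of each side and $2/3$ for the other half. If $\Omega_z=\sigma^2\Id$ and $\mu=\mu_{1,1/2}$, then
\[
V_{\BC}/V^*\ge 2^{-1/2}(9/8)^d .
\]
\item[(b)] Suppose that no node is adjacent to all others, that $\Omega_z=\sigma^2\Id+\tau^2\one\one^\top$, and that $\mu=DE(\alpha)$ with $0<\alpha<1$. As $\tau\to\infty$, $V^*$ stays bounded, while $V_{\BC}$ grows like $\tau^2$. So does the variance obtained with the exposure weights $\omega_i=c_{i,T_i}/P(T_i=e\mid W)|_{e=T_i}$.
\item[(c)] There is a law on the path with three nodes for which $\Omega_z=\Id$ and $V^*<V_{\lin}$.
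\end{enumerate}
\end{proposition}

Part (a) involves only moderate treatment probabilities. Its loss can be repaired by weighting with the probability of each node's exposure. Part (b) shows that this repair can still be arbitrarily inefficient under a random intercept model. Part (c) shows that, in general, no balanced weighting of residuals is optimal.

\section{Discussion}
\label{sec:discussion}

We have determined the best asymptotic variance for direct and spillover effects under clustered network interference, and have shown that it is compatible with double robustness. Of the interference structure, the proofs of Propositions~\ref{prop:lin}--\ref{prop:lower} use only the sets $I_z$. They therefore extend to other known exposure mappings, starting from any balanced weights.

The results have limitations. Like those of MMD, they require many independent components, and the convergence in Proposition~\ref{prop:main} is pointwise in the law. The exact minimax statements are proved in the bounded setting. Outside it we have Proposition~\ref{prop:lower}(a), whose submodel in general passes through a law near $P$. Proposition~\ref{prop:own} does not rule out gains when covariates are discrete or smoothness is assumed. Finally, we have not studied finite-sample performance. With few components, the closed-form weights of Proposition~\ref{prop:lin} are likely to be more useful than a slowly growing list of variates.

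\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:span}}

Since $\E\sum_zp_zr_z^2<\infty$, each $r_z$ has a finite second moment given $W$. If $U$ is the variate~\eqref{eq:design}, then
\[
\E[rU]=\E\bigl[\one\{G=G_0,(X,L_{I_z\cap I_{z'}})\in R\}\,p_zp_{z'}(r_z-r_{z'})\bigr].
\]
The boxes form a generating $\pi$-system, which proves (i).

Let $r\perp\Lambda$, and let $\mathcal K$ be the family of sets $B$ contained in some $I_z$. By (i) and the tower property,
\begin{equation}\label{eq:rB}
\bar r_B=\E[r_z\mid W,L_B]\qquad(B\in\mathcal K)
\end{equation}
is the same for all $z$ with $I_z\supseteq B$. For $u$ as in (ii), it follows that
\[
\E[ru\mid W]=\bar r_\emptyset\sum_zp_za_z+\sum_{x\in I}\E[\bar r_{\{x\}}L_x\mid W]\Bigl(\sum_zp_zD_z^\top b_z\Bigr)_x=0 .
\]
Thus $u$ is orthogonal to $\Lambda^\perp$, and so $u\in\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:lin}}

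If $x^\top Jx=0$, then $D_zx=0$ for all $z$, so $x=0$. Hence $J$ is invertible, and $\omega^{\lin}$ satisfies~\eqref{eq:balance}. For balanced $\omega$, write
\[
\varphi(h,\omega)=c^\top g+(D^\top\omega-c)^\top(g-h)+\omega^\top\varepsilon .
\]
The second term is a function of $(W,Z)$ with mean zero given $W$, and the third has mean zero given $(W,Z)$. The three terms are therefore orthogonal. Balance also gives
\[
\E[\omega^\top\Omega\,\omega^{\lin}\mid W]=\sum_zp_z\omega_z^\top D_zJ^{-1}c=c^\top J^{-1}c ,
\]
which proves~\eqref{eq:excess}. In particular $\varphi^{\lin}=\varphi(g,\omega^{\lin})$ is square integrable. It lies in $\varphi_0+\Lambda$ by Lemma~\ref{lem:span}(ii), so $V^*\le V_{\lin}$.

If the regressions are linear, then $\E[\varepsilon\mid W,Z,\varepsilon_A]=\Omega_{\cdot A}\Omega_{AA}^{-1}\varepsilon_A$. With $B=I_z\cap I_{z'}$, this yields
\[
\E[\varphi^{\lin}_z\mid W,L_B]=c^\top g+(J^{-1}c)_B^\top\,\Var(L_B\mid W)^{-1}(L_B-g_B).
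\]
The same expression holds for $z'$. Thus $\varphi^{\lin}$ satisfies~\eqref{eq:consistent} and equals $\varphi^*$. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

\paragraph{Part (a).}
Write $\tilde O(a_m)$ for a quantity that is $O_p(k^Ca_m)$ for some constant $C$, uniformly over indices up to $k$. Functions without an argument are evaluated at $\theta^*$. For $f_0$ and for the members $f_j$ of either list, put
\[
\xi_j=f_j-\E f_j-(\E\,\partial_\theta f_j)\Psi^{-1}\psi .
\]
These functions are bounded by a common multiple of $F$. Taylor's theorem and Assumption~\ref{as:3} give $\hat\theta-\theta^*=-\Psi^{-1}\Pm\psi+O_p(m^{-1})$. Another expansion, with Chebyshev's inequality and a union bound over $j\le k$, gives
\begin{equation}\label{eq:expand}
\Pm f_j(\hat\theta)=\E f_j+\Pm\xi_j+\tilde O(m^{-1}),\qquad \Pm\xi_j=\tilde O(m^{-1/2}).
\end{equation}
In particular $V_{\BC}=\E\xi_0^2$.

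By~\eqref{eq:expand}, a list passes with probability tending to one if all its members have mean zero. Otherwise it fails with probability tending to one. We may therefore assume that a nonrandom list $f_1,f_2,\dots$ is used, possibly the zero list, and that $\E f_j=0$ for all $j\ge1$.

The same expansions give $|\hat\xi_j-\xi_j|\le F\cdot\tilde O(m^{-1/2})$. For independent centred variables $A_\nu$ and $1\le q\le2$, \citet{bahr1965} show that $\E|\sum_\nu A_\nu|^q\le2\sum_\nu\E|A_\nu|^q$. Taking $q=1+\kappa/2$, we obtain
\begin{equation}\label{eq:gram}
\Pm\hat\xi_j\hat\xi_l-\E\xi_j\xi_l=\tilde O(m^{-\kappa/(2+\kappa)}).
\end{equation}
Let $\lambda$ minimize $\E(\xi_0+\lambda^\top\xi)^2+|\lambda|^2/k$, where $\xi=(\xi_1,\dots,\xi_k)^\top$. Then $|\lambda|^2\le k\,\E\xi_0^2$. The population and sample ridge matrices have inverses of norm at most $k$, so $|\hat\lambda-\lambda|=\tilde O(m^{-\kappa/(2+\kappa)})$.

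Let $\mathcal S$ be the closed span of $\xi_1,\xi_2,\dots$, and put $\xi^\circ=\xi_0-\Pi(\xi_0\mid\mathcal S)$. Comparing $\lambda$ with any fixed finitely supported vector shows that $\limsup\E(\xi_0+\lambda^\top\xi)^2\le\E(\xi^\circ)^2$. By Pythagoras' theorem, $\xi_0+\lambda^\top\xi\to\xi^\circ$ in $L^2$. As $\lambda$ is nonrandom, \eqref{eq:expand} and Chebyshev's inequality give
\[
\hat\mu-\mu=\Pm(\xi_0+\lambda^\top\xi)+(\hat\lambda-\lambda)^\top\Pm\xi+\tilde O(m^{-1})
=\Pm\xi^\circ+o_p(m^{-1/2}).
\]
Thus $V=\E(\xi^\circ)^2\le\E\xi_0^2$, and $\hat V\to V$ in probability by~\eqref{eq:gram}.

\paragraph{Part (b).}
Here $f_0$ is balanced and square integrable, and $\E[|L|^2\mid W]<\infty$ by Assumptions~\ref{as:2} and~\ref{as:3}. So $\E f_0=\mu$ and $\varphi^*$ is defined. The design variates have mean zero and are the ones used. Let $S$ be the treatment score. The influence function $\iota$ of $\hat\gamma$ is a constant matrix times $S$. By Lemma~\ref{lem:span}(ii), the coordinates of $S$ and $\iota$ lie in $\Lambda$.

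For every $\theta$, the sum $\sum_zp_\gamma(z\mid W)f_j(W,z,D_zL;\theta)$ equals $c^\top L$ if $j=0$, and zero otherwise. Differentiating shows that $\E\,\partial_\gamma f_j=-\E[f_jS]^\top$ and that the other partial derivatives have mean zero. Hence
\[
\xi_j=\cL(f_j-\E f_j),\qquad\text{where}\quad \cL u=u-\E[uS]^\top\iota .
\]
The operator $\cL$ is bounded, maps $\Lambda$ into itself, and fixes $\varphi^*-\mu$. Therefore $\mathcal S\subseteq\Lambda$ and
\[
\xi_0=(\varphi^*-\mu)+\cL(f_0-\varphi^*).
\]
The first term is orthogonal to $\Lambda$. The second lies in $\mathcal S$, because $f_0-\varphi^*$ is in the closed span of $f_1,f_2,\dots$. So $\xi^\circ=\varphi^*-\mu$.

\paragraph{Part (c).}
Suppose that all design variates had mean zero at $\gamma^*$. Letting the box for $Y_A$ increase to the whole space would give $p_z\,p_{\gamma^*}(z'\mid W)=p_{z'}\,p_{\gamma^*}(z\mid W)$ almost surely. Summing over $z'$ gives $p=p_{\gamma^*}$, contrary to hypothesis. The regression variates do have mean zero, so they are the ones used. Also $\E f_0=\mu$.

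A function $r$ orthogonal to all regression variates satisfies $\E[r\varepsilon\mid W,Z]=0$. Their closed span therefore contains every square integrable $b(W,Z)^\top\varepsilon$.

Now put $S=\dot g^\top D^\top\Omega^{-1}\varepsilon$, so that $\E[SS^\top]=\cI$. For a function $u=b(W,Z;\theta)^\top(Y-Dg_\beta)$, conditioning on $(W,Z)$ gives
\[
\E\,\partial_\beta u=-\E[b^\top D\dot g]=-\E[uS]^\top ,
\]
and the other partial derivatives have mean zero. Applied to the $\beta$-block of $\psi$, this shows that $\hat\beta$ has influence function $\iota=\E[H^\top D\dot g]^{-1}H^\top\varepsilon$, with $\E[\iota S^\top]=\Id$. In particular $\cI$ is nonsingular.

Define $\cL$ as before with the new $S$ and $\iota$. Then $\xi_j=\cL f_j$ for $j\ge1$, and
\[
\xi_0=c^\top g-\mu+\cL(\varepsilon^\top\omega^{\BC})+v^\top\iota
=\bigl\{c^\top g-\mu+v^\top\cI^{-1}S\bigr\}+\cL\bigl(\varepsilon^\top\omega^{\BC}-v^\top\cI^{-1}S\bigr).
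\]
The last term lies in $\mathcal S$. The term in braces is orthogonal to $\mathcal S$, since $\E[\cL f_j\mid W]=0$ and $\E[S\,\cL f_j]=0$. It therefore equals $\xi^\circ$, and its variance is $V_{\reg}$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

\paragraph{Part (a).}
We may assume $V^*>0$. Let $\cE$ be the event, determined by $W$, that $n$, $\max_z1/p_z$ and $\E[|L|^2\mid W]$ are all at most $N$. Put $r=\one_{\cE}(\varphi^*-\mu)$, and take $N$ so large that $\E r^2\ge(1-\delta)V^*$. By Lemma~\ref{lem:span}(i), $r\perp\Lambda$. We realize $r-\E r$ as a perturbation of the observed data that comes from a perturbation of the law of $(W,L)$.

Fix $W=w$. For $B\in\mathcal K$, let $\nu_B$ be the signed measure with density $\bar r_B$, from~\eqref{eq:rB}, with respect to the conditional law of $L_B$. If $B'\subseteq B$, then $\nu_{B'}$ is the marginal of $\nu_B$. Let $\eta_Y$ be a probability measure with bounded support, and define a signed measure on $\mathbb{R}^I$ by
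\[
\nu^w=\sum_{B\in\mathcal K}\ \sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\ \nu_{B'}\otimes\eta_Y^{\otimes(I\setminus B')} .
\]
We claim that its marginal on $I_z$ is $\nu_{I_z}$. If $B$ contains a coordinate $x\notin I_z$, integrating out $x$ cancels the terms $B'$ and $B'\cup\{x\}$ of the inner sum in pairs. The remaining sets $B\subseteq I_z$ contribute $\nu_{I_z}$ by M\"obius inversion.

Let $\nu=\nu^w\otimes P(dw)-(\E r)P$, a signed measure for $(W,L)$ of total mass zero. The bounds on $\cE$ and the Cauchy--Schwarz inequality show that $|\nu|$ is finite and integrates $|c^\top L|$. By the claim, drawing $Z$ from $p$ and observing $(W,Z,DL)$ maps $\nu$ to the measure with density $r-\E r$ with respect to the law of $O$. Since $c^\top L=\sum_zp_z\varphi_{0,z}$ identically in $L$, and $r\perp\Lambda$,
\[
\int c^\top L\,d\nu=\E[(\varphi_0-\mu)r]=\E[(\varphi^*-\mu)r]=\E r^2 .
\]

Let $K$ be the total mass of $|\nu|$. For $|t|<\delta/K$, define
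\[
P_t=(1-\delta)P+\delta\,|\nu|/K+t\nu .
\]
These are probability laws with $P_t\ge(1-\delta)P$. The family is linear with bounded score, and $d\mu(P_t)/dt=\E r^2$. The observed-data Fisher information at $t=0$ is
\[
\int(r-\E r)^2\,\frac{dP}{dP_0}\,dP\le\frac{\E r^2}{1-\delta},
\]
where $P$ and $P_0$ here denote laws of $O$. The Cram\'er--Rao bound is thus at least $(1-\delta)\E r^2\ge(1-\delta)^2V^*$.

In the case of finite outcomes, take $\eta_Y$ on $\mathcal Y$. Require also on $\cE$ that the conditional probabilities of $L$ are at least $1/N$ and that $\E[(\varphi^*)^2\mid W]\le N$. Then $|\nu|$ is bounded by a multiple of $P$, and we may use $P+t\nu$.

In the Gaussian case, require also that $|J^{-1}c|\le N$ on $\cE$. Shift $L$ by $t\one_{\cE}J^{-1}c$, and tilt the law of $W$ by $1+tu(W)$, where $u$ is a bounded centred approximation to $c^\top g-\mu$. The score is $u+\one_{\cE}\varepsilon^\top\omega^{\lin}$, and the derivative of $\mu$ is $\E[u\,c^\top g]+\E[\one_{\cE}c^\top J^{-1}c]$. The Cram\'er--Rao bounds therefore approach $V_{\lin}=V^*$.

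\paragraph{Part (b), upper bound.}
In the bounded setting $\varphi_0$ can be taken bounded. Add a finite combination of design variates so that the variance under $P$ is arbitrarily close to $V^*$. The resulting bounded function has mean $\mu(P')$ under every $P'\in\cP$, and its variance changes by $O(\delta)$ over the $\delta$-ball. The central limit theorem for its sample mean holds uniformly. So both local minimax risks are at most $\bar\ell(V^*)$.

\paragraph{Part (b), lower bound.}
We use the following consequence of the local asymptotic minimax theorem \citep[Theorem~8.11]{vaart1998}. Suppose that a one-parameter family is differentiable in quadratic mean at $t=0$, with Cram\'er--Rao bound $V$ there. Then, for each $t_0>0$ and each estimator sequence, the limit inferior of the maximal risk over $|t|\le t_0$ is at least $\bar\ell(V)$. The laws $P_t$ of part (a), built with the $\eta_Y$ of the bounded setting, belong to $\cP$ and lie within $\delta$ of $P$. Letting $\delta\downarrow0$ proves the result for $\cP$.

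Now let $P\in\cP_{\own}$. Fix $m$ and $t$, and write $P_t=(1-\delta)P+\delta Q$, where $Q$ is a probability law with a density with respect to $\rho$. We construct a random law $P'\in\cP_{\own}$, within $2\delta$ of $P$, with two properties.
\begin{enumerate}
\item[(i)] The law of $m$ observations from $P'$, averaged over $P'$, is arbitrarily close in total variation to the law of $m$ observations from $P_t$.
\item[(ii)] $\mu(P')$ is arbitrarily close to $\mu(P_t)$ in probability.
\end{enumerate}
The loss is bounded and uniformly continuous. Hence the maximal risk of any estimator over the $2\delta$-ball of $\cP_{\own}$ is at least its risk at $P_t$, and the result follows as before.

Partition the covariate cube and $[0,1]$ into dyadic cubes and intervals of side $2^{-j}$. A \emph{cell} consists of a graph, a cube for each $X_i$, and an interval for each coordinate of $L$. Let $Q^j=\sum_CQ(C)\,\rho(\cdot\mid C)$, summing over cells. By martingale convergence, $\|Q^j-Q\|\to0$. Draw $M$ independent points from $Q$, let $C_1,\dots,C_M$ be their cells, and put
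\[
Q'=\frac1M\sum_{a=1}^M\rho(\cdot\mid C_a).
\]
Then $Q'$ has mean $Q^j$, and $\mu(Q')$ has variance $O(1/M)$. A sample of size $m$ from $Q'$ uses distinct indices $a$ except with probability at most $m^2/M$. Given distinct indices, it is marginally a sample from $Q^j$. Hence $(1-\delta)P+\delta Q'$ has properties (i) and (ii) for large $M$ and $j$.

Keep $M$ fixed and let $j\to\infty$. As $\eta_X$ is atomless, the covariate vectors of all nodes in the $M$ points are almost surely distinct. So their cubes are distinct with probability tending to one. Let $\mathcal B$ be the union of these cubes. Their number is bounded, so $P(X_i\in\mathcal B\text{ for some }i)\to0$ uniformly in the draws. Let $P^\circ$ be $P$ conditioned on the complementary event, and put
\[
P'=(1-\delta)P^\circ+\delta Q' .
\]
If the cubes are not distinct, put $P'=P$ instead. These changes preserve (i) and (ii), and $\|P'-P\|\le2\delta$ for large $j$.

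It remains to check that $P'\in\cP_{\own}$. If $X_i\notin\mathcal B$, the component comes from $P^\circ$. As the conditioning event depends only on $W$, the law of $(y_i(e))_e$ given $W$ is the same function of $(d_i,X_i)$ as under $P$. If $X_i\in\mathcal B$, its cube identifies one node of one cell $C_a$. The law of $(y_i(e))_e$ given $W$ is then the product of the normalized restrictions of $\eta_Y$ to that node's intervals, which depends on $X_i$ alone.

\paragraph{Part (c).}
Put $\beta_t=\beta^*+t\cI^{-1}v$ and $\Delta_t=g_{\beta_t}-g$. For small $t$, let $\bar P_t$ be the law of $O$ with density
\[
\{1+t(c^\top g-\mu)\}\,\{1+\varepsilon^\top\Omega^{-1}D\Delta_t\}
\]
with respect to its law under $P$. Under $\bar P_t$, the conditional mean of $Y$ is $Dg_{\beta_t}$. The score at zero is $c^\top g-\mu+v^\top\cI^{-1}S$, with $S=\dot g^\top D^\top\Omega^{-1}\varepsilon$. Both its variance and the derivative of $\mu_t=\E_{\bar P_t}[c^\top g_{\beta_t}]$ equal $V_{\reg}$. This family therefore has Cram\'er--Rao bound $V_{\reg}$. It need not arise from potential outcomes, so we again approximate it by mixtures.

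Let $\Gamma^w_t$ be the law of $L$ given $W=w$, tilted by $1+(L-g)^\top\Var(L\mid W)^{-1}\Delta_t$. It has mean $g_{\beta_t}$. Let $\Gamma_t^{z,w}$ be its marginal on $I_z$, and let $\bar P_t^{z,w}$ be the law of $Y$ given $(Z,W)=(z,w)$ under $\bar P_t$. Both have density $1+O(t)$, uniformly, with respect to $\bar P_0^{z,w}$. For fixed $\delta$ and small $t$, it follows that
\[
R_t^{z,w}=\delta^{-1}\{\bar P_t^{z,w}-(1-\delta)\Gamma_t^{z,w}\}
\]
is a probability law, with mean $D_zg_{\beta_t}$.

Partition the space of $W$ into fine dyadic cells and label them independently. A cell is left blank with probability $1-\delta$. It receives label $z$ with probability $\delta$ times the $P$-average of $p_z$ over the cell. Define $P'$ by drawing $W$ from $\bar P_t$ and then proceeding as follows.
\begin{itemize}
\item In a blank cell, draw $Z$ from $p$ and, independently, $L$ from $\Gamma_t^w$.
\item In a cell labelled $z$, set $Z=z$ with probability $1-\zeta$, and otherwise draw $Z$ uniformly. Independently, draw $L_{I_z}$ from $R_t^{z,w}$ and the other coordinates from their marginal under $\Gamma_t^w$.
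\end{itemize}
For every labelling, $P'\in\cP_{\reg}$ and $\mu(P')=\mu_t$.

Fix $m$, and let the mesh and $\zeta$ tend to zero. The mass of the labelled cells tends to $\delta$ in probability. So, for small $t$, $\|P'-P\|\le2\delta$ with probability tending to one. The $m$ values of $W$ fall in distinct cells with probability tending to one, and then their labels are independent. The cell averages of $p_z$ converge to $p_z$ in $L^1$. The averaged law of the sample therefore converges to $\bar P_t^{\otimes m}$, because
\[
(1-\delta)\,p_z\,\Gamma_t^{z,w}+\delta\,p_z\,R_t^{z,w}=p_z\,\bar P_t^{z,w}.
\]
We conclude as in part (b). \qed

\subsection{Proof of Proposition~\ref{prop:own}}

The class $\cP$ is a closed subset of an $L^1$ space. Suppose that $P_j\in\cP_{\own}$ and $P_j\to P$. The conditional densities of $(y_i(e))_e$ given $W$ then converge in $L^1$ under the $P$-law of $W$. Each is a function of $(d_i,X_i)$ common to all nodes, so the limit is too. Thus $\cP_{\own}$ is closed, and hence complete.

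Take $\ell(x)=\min(x^2,1)$, for which $\bar\ell$ is strictly increasing. The risk $R_m(P)$ of $\tilde\mu$ is continuous in $P$. For rational $V>0$ and an integer $j$, the set
\[
\mathcal F_{V,j}=\{P\in\cP_{\own}:R_m(P)\le\bar\ell(V)\text{ for all }m\ge j\}
\]
is therefore closed. If the limiting variance at $P$ is less than $V^*(P)$, then $P\in\mathcal F_{V,j}$ for some $j$ and some rational $V<V^*(P)$. By Proposition~\ref{prop:lower}(b), this set contains no ball around $P$. So $P$ lies in its boundary, which is nowhere dense. This proves the meagreness.

For the example, let $G$ be a single edge, $\eta_X$ uniform on $[0,1]$, and $\eta_Y$ uniform on $\{0,1\}$. Let treatments be independent with $\mathrm{logit}\,P(Z_i=1\mid W)=X_i$, and let $\mu=\mu_{1,1/2}$. Write $c_e=c_{i,e}$ and $q_i(e)=P(T_i=e\mid W)$. Let $\bar q(e\mid x)$ be the conditional probability of exposure $e$ given covariate value $x$, for a uniformly chosen node. Put
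\[
\varphi_1=c^\top g+\sum_i\frac{c_{T_i}\,\varepsilon_i}{\bar q(T_i\mid X_i)} .
\]
If $\varphi_1$ is computed at $P$, its bias under $P'\in\cP_{\own}$ is
\[
\E_{P'}\sum_{i,e}c_e\Bigl\{\frac{\bar q'(e\mid X_i)}{\bar q(e\mid X_i)}-1\Bigr\}(g'-g)_{i,e},
\]
which is of second order. So $\varphi_1-\mu$ is a gradient in $\cP_{\own}$, and the classical bound is at most $V_1(P)=\Var\,\varphi_1$. The function $V_1$ is continuous, since $\bar q$ is bounded below and conditional expectations of bounded functions converge in $L^1$ when the laws converge in total variation.

At $P=\rho$, the potential outcomes are independent fair coins. Proposition~\ref{prop:lin} and the strict form of Jensen's inequality give
\[
V_1(\rho)=\frac14\sum_{i,e}\E\frac{c_e^2}{\bar q(e\mid X_i)}<\frac14\sum_{i,e}\E\frac{c_e^2}{q_i(e)}=V^*(\rho).
\]

Finally, fix $\zeta>0$. If $P$ is close enough to $\rho$, Markov's inequality gives an event $\cE$, determined by $W$, with $\rho(\cE)\ge1-\zeta$ and on which $dP/d\rho\ge1-\zeta$ for all $2^8$ values of $L$. Let $U$ be any finite combination of design variates. Under $\rho$, the functions $\varphi_0+U-\varphi^{\lin}$ and $\varphi^{\lin}$ are uncorrelated given $W$, by~\eqref{eq:consistent}. Hence
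\[
\Var_P(\varphi_0+U)\ge(1-\zeta)\,\E_\rho[\one_{\cE}\Var_\rho(\varphi_0+U\mid W)]\ge(1-\zeta)\,\E_\rho[\one_{\cE}\,c^\top J^{-1}c].
\]
It follows that $\liminf_{P\to\rho}V^*(P)\ge V^*(\rho)$, so $V_1<V^*$ on a neighbourhood of $\rho$. By Baire's theorem this neighbourhood is not meagre. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}

\paragraph{Part (a).}
Write $d=2q$. For $|j|\le q$, put $a_j=P(s_i(Z)=q+j)$, $\pi_j=\binom{2q}{q+j}4^{-q}$ and $u_j=a_j/\pi_j$. Let $C=\sigma^2n^{-2}\sum_iP(Z_i=1)^{-1}$. Each neighbour contributes a factor $\frac14(3+\frac32)=\frac98$ to the second moment of $\omega_i^{\BC}$, and $J$ is diagonal. Thus
\[
V_{\BC}=C(9/8)^d,\qquad V^*\le V_{\lin}=C\sum_j\pi_j/u_j .
\]
Differentiating $\sum_ja_jx^j=(\frac2{9x}+\frac59+\frac{2x}9)^q$ and comparing coefficients gives
\[
(q-j)u_{j+1}+\tfrac52\,j\,u_j=(q+j)u_{j-1},\qquad1\le j\le q,
\]
with $u_{q+1}=0$. The generating polynomial of $s_i(Z)$ has real roots, so $(u_j)$ is log-concave by Newton's inequalities. It is also symmetric. Hence $u_{j+1}\le u_j$ for $j\ge0$, and $u_0\ge1$ because $\sum_j\pi_ju_j=1$. The recurrence now gives
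\[
\frac{u_{j-1}}{u_j}\le\frac{q+3j/2}{q+j}\le e^{j/(2q)},\qquad\text{so}\qquad \frac1{u_j}\le e^{j^2/(2q)} .
\]
Since $\sum_j\pi_je^{xj}\le e^{qx^2/4}$, for a standard normal variable $N$ we have
\[
\sum_j\pi_je^{j^2/(2q)}=\E\sum_j\pi_je^{jN/\sqrt q}\le\E\,e^{N^2/4}=\sqrt2 .
\]

\paragraph{Part (b).}
Consider the linear map $(\omega_z)_z\mapsto\sum_zp_zD_z^\top\omega_z$, restricted to weights with $\one^\top\omega_z=0$ for all $z$. A vector $h$ is orthogonal to its range exactly when, for each $z$, the entries $h_{i,T_i(z)}$ are equal for all $i$. Their common value does not depend on any $z_j$, because some node $i\neq j$ is not adjacent to $j$. So $h$ is constant.

The entries of $c$ sum to zero, so $c$ is in the range. There are thus balanced weights with $\one^\top\omega\equiv0$, and they give $V^*\le\sigma^2\E|\omega|^2$ for all $\tau$. For each of the two other weightings, $\one^\top\omega>0$ when all nodes are treated. Their variance $\sigma^2\E|\omega|^2+\tau^2\E(\one^\top\omega)^2$ therefore grows like $\tau^2$.

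\paragraph{Part (c).}
On the path $1$--$2$--$3$, let $y_i(e)=\varepsilon_i$ for all $e$. Take $\varepsilon_1,\varepsilon_2,N$ independent standard normal, and $\varepsilon_3=(\varepsilon_1^2-1)/2+N/\sqrt2$. Then $\Omega_z=\Id$. Let $\mu=\mu_{1,1/2}$, $z=(1,1,1)$ and $z'=(1,1,0)$. Only node $1$ has the same exposure under both assignments, and
\[
\E[\varphi_z^{\lin}-\varphi_{z'}^{\lin}\mid\varepsilon_1]=\omega^{\lin}_{z,3}\,(\varepsilon_1^2-1)/2\ne0 .
\]
By Lemma~\ref{lem:span}(i), $\varphi^{\lin}$ is not orthogonal to $\Lambda$, so $V^*<V_{\lin}$. \qed

\end{document}
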